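\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linktoc=all, linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}

\title[Homological Dimension and the Top $k$ Squares]{The Homological Dimension of Unstable Modules with the Top $k$ Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem that the category $\mathcal{U}_{k}$ of unstable modules with the top $k$ Steenrod squares has homological dimension at most $k$.
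Taking the commutator of a map with the one new square of $\mathcal{U}_{k+1}$ produces a long exact sequence relating the $\Ext$ groups in $\mathcal{U}_{k+1}$ to those in $\mathcal{U}_{k}$.
The sequence exists for every pair of modules, so the theorem follows by a single induction on $k$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Let $\mathcal{U}_{k}$ be the category of mod $2$ unstable modules in which an element of degree $n$ is acted on only by $\Sq^{n},\Sq^{n-1},\dots,\Sq^{n-k+1}$.
This category was introduced by Li \cite{li2020,li2021}, who confirmed a conjecture of Miller by proving that
\[\Ext^{s}_{\mathcal{U}_{k}}(M,N)=0\quad\textrm{for all }M,N\in\mathcal{U}_{k}\textrm{ and all }s>k\geq 0.\]
In this paper we give a simpler proof of that theorem.
As in Li's statement, there are no finiteness or boundedness assumptions on $M$ and $N$.

The proof in \cite[Sections 3 and 4]{li2020} removes the top square $\Sq^{n}$.
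It constructs suspension, Frobenius and loop functors, computes the derived functors of the loop functor, and extracts an EHP sequence from a Grothendieck spectral sequence.
The EHP sequence applies only when $N$ is a suspension.
The theorem is therefore reached in three stages: first for spheres, then for bounded above modules, and finally for all modules by a Milnor sequence and the vanishing of a $\varprojlim^{1}$ term.
The $\Lambda_{k}$ complex of \cite[Section 5]{li2020} gives another proof of the first stage.

We remove the square at the other end of the list.
A map in $\mathcal{U}_{k+1}$ is a map in $\mathcal{U}_{k}$ that commutes with one more operation, $\Sq_{k}=\Sq^{n-k}$.
So it is natural to consider the commutator $f\mapsto f\Sq_{k}-\Sq_{k}f$.
One Adem relation identifies a target for this map, and on a free module the map is onto by a one-line recursion.
This gives a long exact sequence for all $M$ and $N$ at once, and the theorem can be read off from it.
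The three functors, the spectral sequences and the passage from spheres to general modules are not needed.
Apart from elementary homological algebra, we assume only the Adem relations and the classical basis of the free unstable module $F(n)$.

The model for this argument is the classical proof that passing from a ring $R$ to an Ore extension $R[t;\sigma,\partial]$ raises global dimension by at most one; see \cite{fields1969}, \cite[Section 7.5]{mcconnell2001}, or \cite[Section 1.2]{coulembier2026} for a recent account.
Our observation is that adjoining $\Sq_{k}$ behaves like an Ore extension in which $\sigma$ kills all operations of positive degree.
The usual proof twists $M$ by $\sigma^{-1}$, which does not exist here, so we twist $N$ by $\sigma$ instead.
No result on Ore extensions is used.
The two preparatory facts on free modules, Propositions \ref{prop:basis} and \ref{prop:forget}, are due to Li \cite[Propositions 2.17 and 3.2]{li2020}, and we prove them below.

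Section \ref{sec:U_k} recalls the category $\mathcal{U}_{k}$ and describes its free modules.
Section \ref{sec:functors} studies the forgetful functor and the commutator.
Section \ref{sec:homodim} proves the theorem and records two other uses of the long exact sequence.

\section{The category $\mathcal{U}_{k}$}
\label{sec:U_k}

\subsection{Unstable modules and lower squares}
We write $A$ for the mod $2$ Steenrod algebra.
It is generated by the squares $\Sq^{i}$, subject to $\Sq^{0}=1$ and the Adem relations
\begin{equation}
\label{eq:adem}
\Sq^{a}\Sq^{b}=\sum_{t=0}^{\lfloor a/2\rfloor}\binom{b-t-1}{a-2t}\Sq^{a+b-t}\Sq^{t}\quad\textrm{for }0<a<2b.
\end{equation}
A graded $A$-module is unstable if $\Sq^{i}x=0$ whenever $i>|x|$.
All elements in this paper are homogeneous, and all module maps preserve degree.

\begin{notation}[Lower squares]
For $0\leq j<n$, we write $\Sq_{j}$ for the operation $\Sq^{n-j}$ from degree $n$ to degree $2n-j$.
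We use the symbol $\Sq_{j}$ \emph{only} on degrees greater than $j$, so a lower square always raises degree.
A \emph{word} is a composite $\Sq_{i(1)}\cdots\Sq_{i(m)}$ of lower squares, possibly empty.
It is \emph{ordered} if $i(1)\leq\dots\leq i(m)$.
\end{notation}

The free unstable module $F(n)$ on a generator $\iota_{n}$ of degree $n\geq 0$ has as a basis the elements $\Sq^{I}\iota_{n}$ with $I$ admissible of excess at most $n$ \cite[Section 1.6]{schwartz1994}.
In lower notation these are the ordered words applied to $\iota_{n}$:
\begin{equation}
\label{eq:basis}
\Sq_{i(1)}\cdots\Sq_{i(m)}\iota_{n},\qquad m\geq 0,\quad 0\leq i(1)\leq\dots\leq i(m)<n.
\end{equation}

\subsection{Modules with the top $k$ squares}
A ringoid is a small preadditive category, and a module over it is a covariant additive functor to abelian groups.
Let $\mathcal{Q}$ be the ringoid with the integers as objects and with $A^{m-n}$ as the morphisms $n\to m$, taken modulo the ideal generated by all $\Sq^{i}:n\to n+i$ with $i>n$.
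Its modules are the unstable modules, so $\mathcal{Q}(n,-)=F(n)$ for $n\geq 0$.
The negative objects of $\mathcal{Q}$ are zero objects.

\begin{definition}[Category $\mathcal{U}_{k}$, after \cite{li2020}]
For $k\geq 0$, let $\mathcal{Q}_{k}\subseteq\mathcal{Q}$ be the subringoid, with the same objects, generated by
\begin{equation}
\label{eq:gen}
\Sq^{i}:n\to n+i\quad\textrm{for }i\geq 0\textrm{ and }n-i<k.
\end{equation}
Then $\mathcal{U}_{k}$ is the abelian category of $\mathcal{Q}_{k}$-modules.
Its $\Hom$ and $\Ext$ groups are written $\Hom_{k}$ and $\Ext^{s}_{k}$, and $M^{n}$ is the value of a module $M$ at $n$.
\end{definition}

A generator (\ref{eq:gen}) is an identity if $i=0$ and is zero if $i>n$.
Hence the morphisms of $\mathcal{Q}_{k}$ are the sums of words in $\Sq_{0},\dots,\Sq_{k-1}$.
In particular, $\mathcal{U}_{0}$ is the category of non-negatively graded $\mathbb{F}_{2}$-vector spaces.

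The next lemma is the only computation in the Steenrod algebra that we need.

\begin{lemma}
\label{lem:adem}
If $0\leq j<k$, then every word $\Sq_{k}\Sq_{j}$ is a morphism of $\mathcal{Q}_{k}$.
\end{lemma}
\begin{proof}
If the source is $n$, then the word is $\Sq^{a}\Sq^{b}$ with $b=n-j>0$ and $a=2n-j-k>0$.
As $2b-a=k-j>0$, the relation (\ref{eq:adem}) applies.
Consider a term $\Sq^{a+b-t}\Sq^{t}$ with nonzero coefficient.
Since $t\leq a/2<b$, we must have $a-2t\leq b-t-1$, that is, $t>a-b=n-k$.
Therefore
\[n-t<k\qquad\textrm{and}\qquad (n+t)-(a+b-t)=j+2t-a\leq j<k.\]
These inequalities say that both factors of the term are of the form (\ref{eq:gen}).
\end{proof}

\subsection{Free modules}
For $n\geq 0$, put $F_{k}(n)=\mathcal{Q}_{k}(n,-)$, a graded subspace of $F(n)$.
A module $P\in\mathcal{U}_{k}$ is \emph{free} on a set $X$ of its elements if the map $\bigoplus_{x\in X}F_{k}(|x|)\to P$ sending each generator to the corresponding $x$ is an isomorphism.
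By the Yoneda lemma, a map out of $P$ then amounts to an arbitrary degree-preserving choice of values on $X$.
So free modules are projective, and every module has a free resolution.

\begin{proposition}
\label{prop:basis}
The ordered words in $\Sq_{0},\dots,\Sq_{k-1}$, applied to $\iota_{n}$, form a basis of $F_{k}(n)$.
\end{proposition}
\begin{proof}
They are linearly independent, being part of the basis (\ref{eq:basis}).
We show that they span, for all $n$, by induction on $k$; the case $k=0$ is clear.
If a word in $\Sq_{0},\dots,\Sq_{k}$ contains $\Sq_{k}\Sq_{j}$ with $j<k$, then Lemma \ref{lem:adem} rewrites it as a sum of such words with fewer letters $\Sq_{k}$.
Repeating this, we obtain a sum of words $w(\Sq_{k})^{r}$ with $w$ a word in $\Sq_{0},\dots,\Sq_{k-1}$.
By induction $w$ is a sum of ordered words in these letters, so $w(\Sq_{k})^{r}$ is a sum of ordered words in $\Sq_{0},\dots,\Sq_{k}$.
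\end{proof}

\section{Functors from $\mathcal{U}_{k+1}$ to $\mathcal{U}_{k}$}
\label{sec:functors}
In this section we fix $k\geq 0$ and compare maps in $\mathcal{U}_{k+1}$ with maps in $\mathcal{U}_{k}$.

\subsection{Forgetful functor}
Restriction along $\mathcal{Q}_{k}\subseteq\mathcal{Q}_{k+1}$ is an exact functor $u:\mathcal{U}_{k+1}\to\mathcal{U}_{k}$.

\begin{proposition}
\label{prop:forget}
If $P\in\mathcal{U}_{k+1}$ is free on $X$, then $uP\in\mathcal{U}_{k}$ is free on
\[Y=X\sqcup\left\{(\Sq_{k})^{r}x : x\in X,\ |x|>k,\ r\geq 1\right\}.\]
\end{proposition}
\begin{proof}
An ordered word in $\Sq_{0},\dots,\Sq_{k}$ is uniquely of the form $w(\Sq_{k})^{r}$, where $r\geq 0$ and $w$ is an ordered word in $\Sq_{0},\dots,\Sq_{k-1}$.
So by Proposition \ref{prop:basis}, the listed elements of $Y$ are distinct and the map $\bigoplus_{y\in Y}F_{k}(|y|)\to uP$ carries a basis bijectively to a basis.
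\end{proof}

\subsection{Commutator with $\Sq_{k}$}

\begin{definition}[Functor $T$]
For $N\in\mathcal{U}_{k+1}$, let $TN\in\mathcal{U}_{k}$ be the graded vector space
\[(TN)^{n}=\begin{cases}N^{2n-k}&\textrm{if }n>k,\\ 0&\textrm{if }n\leq k,\end{cases}\]
on which every degree-raising morphism of $\mathcal{Q}_{k}$ acts as zero.
\end{definition}

\begin{definition}[Commutator]
Let $M,N\in\mathcal{U}_{k+1}$ and $f\in\Hom_{k}(uM,uN)$.
Define a map of graded vector spaces $\delta f:uM\to TN$ by
\[(\delta f)(x)=f(\Sq_{k}x)-\Sq_{k}f(x)\quad\textrm{if }|x|>k,\]
and $(\delta f)(x)=0$ otherwise.
\end{definition}

\begin{proposition}
\label{prop:comm}
For $M,N\in\mathcal{U}_{k+1}$ there is an exact sequence, natural in $M$,
\[0\to\Hom_{k+1}(M,N)\xrightarrow{\ u\ }\Hom_{k}(uM,uN)\xrightarrow{\ \delta\ }\Hom_{k}(uM,TN).\]
If $M$ is free, then $\delta$ is surjective.
\end{proposition}
\begin{proof}
To see that $\delta f$ is a map in $\mathcal{U}_{k}$, we must show that it vanishes on each element $\Sq_{j}x$ with $j<k$.
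This holds by definition if $|\Sq_{j}x|\leq k$.
Otherwise, $f$ commutes with $\Sq_{j}$ and, by Lemma \ref{lem:adem}, also with $\Sq_{k}\Sq_{j}$.
Hence
\[(\delta f)(\Sq_{j}x)=f(\Sq_{k}\Sq_{j}x)-\Sq_{k}\Sq_{j}f(x)=0.\]
Since $\mathcal{Q}_{k+1}$ is generated by $\mathcal{Q}_{k}$ and the operations $\Sq_{k}$, the maps in $\mathcal{U}_{k+1}$ are exactly the maps in $\mathcal{U}_{k}$ that commute with $\Sq_{k}$.
This gives both exactness and naturality.

Now let $M$ be free on $X$, and let $g\in\Hom_{k}(uM,TN)$.
By Proposition \ref{prop:forget}, we may define $f:uM\to uN$ by choosing its values on $Y$.
Choose them recursively along each sequence $x,\Sq_{k}x,(\Sq_{k})^{2}x,\dots$ by
\[f(x)=0\quad(x\in X),\qquad f(\Sq_{k}y)=\Sq_{k}f(y)+g(y)\quad(y\in Y,\ |y|>k).\]
Then $\delta f$ and $g$ agree on the elements of $Y$ of degree greater than $k$, and both vanish on the others.
As both are maps in $\mathcal{U}_{k}$, we get $\delta f=g$.
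\end{proof}

\section{Homological dimension of $\mathcal{U}_{k}$}
\label{sec:homodim}
In this section we apply Proposition \ref{prop:comm} to a free resolution.

\subsection{Long exact sequence and main theorem}

\begin{proposition}
\label{prop:les}
For all $M,N\in\mathcal{U}_{k+1}$ there is a long exact sequence
\begin{multline*}
\cdots\to\Ext^{s-1}_{k}(uM,TN)\to\Ext^{s}_{k+1}(M,N)\\
\to\Ext^{s}_{k}(uM,uN)\to\Ext^{s}_{k}(uM,TN)\to\cdots.
\end{multline*}
\end{proposition}
\begin{proof}
Let $P_{*}\to M$ be a free resolution in $\mathcal{U}_{k+1}$.
By Proposition \ref{prop:forget} and the exactness of $u$, the complex $uP_{*}$ is a free resolution of $uM$ in $\mathcal{U}_{k}$.
By Proposition \ref{prop:comm},
\[0\to\Hom_{k+1}(P_{*},N)\to\Hom_{k}(uP_{*},uN)\to\Hom_{k}(uP_{*},TN)\to 0\]
is a short exact sequence of cochain complexes.
Take its cohomology.
\end{proof}

\begin{theorem}[Li]
\label{thm:main}
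If $s>k\geq 0$, then $\Ext^{s}_{k}(M,N)=0$ for all $M,N\in\mathcal{U}_{k}$.
\end{theorem}
\begin{proof}
For $k=0$ this holds because short exact sequences of graded vector spaces split.
Suppose it holds for $k$, and let $M,N\in\mathcal{U}_{k+1}$ and $s>k+1$.
In the exact sequence
\[\Ext^{s-1}_{k}(uM,TN)\to\Ext^{s}_{k+1}(M,N)\to\Ext^{s}_{k}(uM,uN)\]
both outer terms vanish, and hence so does the middle one.
\end{proof}

\begin{corollary}
Every $M\in\mathcal{U}_{k}$ admits a projective resolution of length at most $k$.
\end{corollary}
\begin{proof}
The $k$-th syzygy $K$ in a free resolution of $M$ satisfies $\Ext^{1}_{k}(K,-)\cong\Ext^{k+1}_{k}(M,-)=0$, so it is projective.
\end{proof}

\subsection{Two further consequences}
The same sequence compares the $\Ext$ groups for consecutive values of $k$.
The following statement contains \cite[Proposition 6.7]{li2020}, where $N$ vanishes in all degrees above $k+1$.

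\begin{corollary}
\label{cor:stable}
Let $M,N\in\mathcal{U}_{k+1}$, and suppose that $N^{k+2i}=0$ for all $i\geq 1$.
Then $u$ induces isomorphisms $\Ext^{s}_{k+1}(M,N)\cong\Ext^{s}_{k}(uM,uN)$ for all $s$.
\end{corollary}
\begin{proof}
The hypothesis says that $TN=0$.
\end{proof}

It also shows that the bound in Theorem \ref{thm:main} is attained, which can alternatively be seen from Li's $\Lambda_{k}$ complex.

\begin{example}[Sphere modules]
For $a\geq 0$, let $S(a)$ be a copy of $\mathbb{F}_{2}$ in degree $a$, viewed in any $\mathcal{U}_{k}$.
We claim that, for $s\geq 0$,
\[\Ext^{s}_{k}(S(1),S(a))=\begin{cases}\mathbb{F}_{2}&\textrm{if }a=s+1\leq k+1,\\ 0&\textrm{otherwise.}\end{cases}\]
This is clear for $k=0$; assume it for $k$.
If $a\leq k+1$, the claim for $k+1$ follows from Corollary \ref{cor:stable}.
If $a\geq k+2$, then $\Ext^{*}_{k}(S(1),S(a))=0$, and Proposition \ref{prop:les} gives
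\[\Ext^{s}_{k+1}(S(1),S(a))\cong\Ext^{s-1}_{k}(S(1),TS(a)).\]
Here $TS(a)=S((a+k)/2)$ if $a+k$ is even, and $TS(a)=0$ otherwise.
Since $(a+k)/2\geq k+1$, the right side is $\mathbb{F}_{2}$ for $(s,a)=(k+1,k+2)$ and zero in all other cases.
This proves the claim, so $\mathcal{U}_{k}$ has homological dimension exactly $k$.
\end{example}

\end{document}
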